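\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}

\title[Automorphism groups of smooth cubic threefolds]{Automorphism groups of smooth cubic threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
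We give a short proof of the theorem of Wei and Yu that the groups acting faithfully on smooth cubic threefolds are the subgroups of six explicit groups. The proof rests on linear algebra and Sylow's theorems and needs no computer.
\end{abstract}

\maketitle

\section{Introduction}

Our ground field is $\C$. The aim of this note is to classify by hand the finite groups which act on a smooth cubic threefold $X=\{F=0\}\subset\P^4$. By Matsumura--Monsky (\cite{MM63}), $\Aut(X)$ is a finite group of projective transformations. The primes which can divide its order were found in \cite{GL11}, and the prime $11$ was treated in \cite{Ad78} and \cite{Ro09}. The complete answer, which we reprove, is due to Wei and Yu (\cite{WY20}). The six groups in it are defined in Section \ref{s:examples}.

\begin{theorem}[Theorem \ref{thm:main}]
The finite groups which act faithfully on some smooth cubic threefold are, up to isomorphism, exactly the subgroups of
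\[
C_3^4\rtimes S_5,\quad ((C_3^2\rtimes C_3)\rtimes C_4)\times S_3,\quad C_{24},\quad C_{16},\quad \PSL(2,11),\quad C_3\times S_5 .
\]
\end{theorem}

The proof in \cite{WY20} follows the method of Oguiso--Yu (\cite{OY19}). It tabulates all abelian actions, searches the GAP library of groups of order at most $2000$, and then excludes $40$ non-abelian groups which survive the search. Yang--Yu--Zhu (\cite{YYZ24}) extended the method to cubic fourfolds and fivefolds, making use of splittings of $F$ into forms in disjoint sets of variables. Recently Fu--Wang--Zheng (\cite{FWZ26}) obtained a finer classification of cubic threefolds, into $40$ families. They deduce it from their classification for fourfolds, which uses the Torelli theorem and machine computations with lattices and groups.

We enumerate neither abelian actions nor candidate groups. If $F$ splits into three or more summands, the theorem is a statement about plane cubics. Otherwise $\Aut(X)$ is isomorphic to $G$ or $C_3\times G$, for a linear group $G$ in which every element of order $3$ has three different eigenvalues. Two observations then do the work. First, \emph{no linear automorphism of $F$ of order $4$ has determinant $1$}. This is the main reason why $|G\cap\SL(5,\C)|$ divides $2^2\cdot3^2\cdot5\cdot11$ (Corollary \ref{cor:order}). Second, \emph{if $G$ has a non-trivial normal $3$-subgroup, we may delete from $F$ all terms which mix its weight spaces}. The resulting form is smooth, keeps all the symmetries of $F$, and has at least three summands (Proposition \ref{pp:normal3}). In the remaining cases either $X$ is the Klein cubic, or $G$ is a $2$-group, or a minimal normal subgroup shows that $G$ embeds in $S_5$.

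Besides \cite{MM63} and textbook group theory, we quote only the three classical facts listed in Section \ref{s:notation}. In particular, we do not use the classification of automorphism groups of cubic surfaces, or that of finite linear groups of small degree. Several of our auxiliary statements are known. We credit them where they occur and include their proofs.

\section{Notation and conventions}\label{s:notation}

We put $\xi_k=e^{2\pi i/k}$ and $\omega=\xi_3$. The group $\mu_k$ of $k$-th roots of unity is also viewed as a group of scalar matrices. The symbols $C_k$, $S_k$, $A_k$ denote cyclic, symmetric and alternating groups, and $D_8$, $Q_8$ are the dihedral and quaternion groups of order $8$. The group of monomial $k\times k$ matrices with non-zero entries in $\mu_3$ is $\mu_3\wr S_k$. We write $g\sim(\lambda_1,\dots,\lambda_k)$ to list the eigenvalues of a matrix $g$ with multiplicity.

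For a cubic form $f$ on a vector space $W$, let $\theta$ be the symmetric trilinear form with $f(w)=\theta(w,w,w)$, and let $\Aut(f)=\{g\in\GL(W)\mid f\circ g=f\}$. We call $f$ \emph{smooth} if the linear form $\theta(w,w,\cdot)$ is non-zero for every $w\neq0$; this is the Jacobian criterion. Throughout, $F$ is a smooth cubic form on $V=\C^5$ and $X=\{F=0\}$. By \cite{MM63}, $\Aut(F)$ is finite and
\[
\Aut(X)=\Aut(F)/\mu_3 .
\]

We use the following facts.
\begin{itemize}
\item[(a)] Every smooth ternary cubic form is linearly equivalent to some
\[
f_t=x_1^3+x_2^3+x_3^3+t\,x_1x_2x_3 .
\]
A smooth plane cubic has $18$ projective automorphisms, with two exceptions up to projective equivalence: the Fermat cubic has $54$ and the harmonic cubic has $36$ (see \cite[Section 3.1]{Do12}).
\item[(b)] The group $\PSL(2,11)$ acts faithfully on the cubic threefold defined by $x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1$ (Klein \cite{Kl79}; see also \cite{Ad78}).
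\item[(c)] The only non-abelian simple group of order dividing $180$ is $A_5$ (an exercise on Sylow's theorems; see \cite{Ho92}).
\end{itemize}

\section{Examples and main theorem}\label{s:examples}

The following examples are those of \cite{WY20}. Each form $F_j$ is smooth by the Jacobian criterion, and $G_{X_j}$ acts faithfully on $X_j=\{F_j=0\}$.

\begin{example}\label{ex}
(1) Let $F_1=x_1^3+\dots+x_5^3$ and $G_{X_1}=(\mu_3\wr S_5)/\mu_3\cong C_3^4\rtimes S_5$.

\smallskip
(2) Consider the matrices
\[
a=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\quad
b=\begin{pmatrix}1&0&0\\0&\omega&0\\0&0&\omega^2\end{pmatrix},\quad
c=\frac1{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix}.
\]
The group $\langle a,b\rangle$ has order $27$ and centre $\mu_3$. It is normalized by $c$, and $c^2$ exchanges $x_2$ and $x_3$. Thus $K=\langle a,b,c\rangle\cong(C_3^2\rtimes C_3)\rtimes C_4$ has order $108$. Its subgroup $\langle a,b,c^2\rangle$ of order $54$ preserves every $f_t$. Since
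\[
3\sqrt3\,(f_t\circ c)=(3+t)(x_1^3+x_2^3+x_3^3)+(18-3t)x_1x_2x_3,
\]
all of $K$ preserves $f_{t_0}$, where $t_0=3(\sqrt3-1)$. Let $S_3$ act on $x_4,x_5$ through their transposition and $\diag(\omega,\omega^2)$, so that $\mu_3\wr S_2=\mu_3\times S_3$. We put $F_2=f_{t_0}+x_4^3+x_5^3$ and $G_{X_2}=K\times S_3$.

\smallskip
(3) Let $F_3=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^3+x_5^3$, with $G_{X_3}\cong C_{24}$ generated by $\diag(\xi_8,\xi_8^{-2},-1,1,\omega)$.

\smallskip
(4) Let $F_4=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^3$, with $G_{X_4}\cong C_{16}$ generated by $\diag(\xi_{16},\xi_{16}^{-2},\xi_{16}^4,-1,1)$.

\smallskip
(5) Let $F_5$ be Klein's form from fact (b), and $G_{X_5}=\PSL(2,11)$.

\smallskip
(6) Let $F_6$ be the restriction of $x_1^3+\dots+x_6^3$ to the hyperplane $x_1+\dots+x_5=0$ in $\C^6$. The group $G_{X_6}=C_3\times S_5$ acts by scaling $x_6$ and permuting $x_1,\dots,x_5$.
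\end{example}

\begin{theorem}[Wei--Yu]\label{thm:main}
A finite group acts faithfully on some smooth cubic threefold if and only if it embeds in one of $G_{X_1},\dots,G_{X_6}$.
\end{theorem}

The examples prove the ``if'' part. It remains to embed $\Aut(X)$ in one of the six groups, and we complete this in Section \ref{s:proof}.

\section{Smoothness, splittings and liftability}\label{s:smooth}

A finite abelian group $A\subset\GL(W)$ decomposes $W$ into the subspaces $W_\chi$ on which it acts by the various characters $\chi$. We call $\chi$ a \emph{weight} if $W_\chi\ne0$. The next lemma is a form of a known smoothness criterion (\cite[Lemma 3.2]{OY19}, \cite[Section 1]{GLM23}).

\begin{lemma}\label{lem:weights}
Let $f$ be a smooth cubic form on $W$ and let $A\subset\Aut(f)$ be a finite abelian group. Then $\dim W_\chi\le\dim W_{\chi^{-2}}$ for every weight $\chi$. If $\chi^3=1$, then $f|_{W_\chi}$ is smooth.
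\end{lemma}

\begin{proof}
Let $0\neq w\in W_\chi$. By invariance, $\theta(w,w,\cdot)$ vanishes on $W_\psi$ for all $\psi\neq\chi^{-2}$. By smoothness, it is therefore non-zero on $W_{\chi^{-2}}$. This proves the second assertion. It also gives $\dim W_{\chi^{-2}}$ quadratic forms on $W_\chi$ whose only common zero is $0$, and the first assertion follows.
\end{proof}

In particular, if $m(\lambda)$ denotes the multiplicity of $\lambda$ as an eigenvalue of a given element of finite order in $\Aut(f)$, then
\begin{equation}\label{eq:m}
m(\lambda)\le m(\lambda^{-2}).
\end{equation}
Hence $m$ is constant on every cycle of the map $\lambda\mapsto\lambda^{-2}$.

\begin{definition}
A \emph{splitting} of $f$ is a decomposition $W=W_1\oplus\dots\oplus W_r$ into non-zero subspaces such that $f(\sum w_j)=\sum f(w_j)$ for all $w_j\in W_j$. Equivalently, $\theta(W_j,W_k,W)=0$ for $j\ne k$. We call $f$ \emph{indecomposable} if it has no splitting with $r\ge2$.
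\end{definition}

Given a splitting, $f$ is smooth if and only if every $f|_{W_j}$ is smooth. The next lemma is a case of Harrison's uniqueness theorem (\cite{Ha75}). It is applied to automorphisms of cubics in \cite[Section 2.2]{FWZ26}; see also \cite[Section 3]{YYZ24}.

\begin{lemma}\label{lem:split}
The form $F$ has a splitting which refines all others. In coordinates adapted to it,
\[
F=f(x_1,\dots,x_n)+x_{n+1}^3+\dots+x_5^3,\qquad
\Aut(F)=\Aut(f)\times(\mu_3\wr S_{5-n}),
\]
where either $n=0$, or $n\in\{3,4,5\}$ and $f$ is smooth and indecomposable.
\end{lemma}

\begin{proof}
The projection $p$ onto a summand of a splitting satisfies $\theta(pu,v,w)=\theta(pu,pv,pw)$, so it can be moved from any argument of $\theta$ to any other. If $q$ is such a projection for a second splitting, then
\[
\theta(pqu,v,w)=\theta(qu,pv,w)=\theta(u,pv,qw)=\theta(pu,v,qw)=\theta(qpu,v,w).
\]
By smoothness, $pq=qp$. So the non-zero intersections of the summands of two splittings form a splitting, and a splitting with the largest number of summands refines all others. Its summands are indecomposable and are permuted by $\Aut(F)$. None has dimension $2$, since a smooth binary cubic is a sum of two cubes. Hence at most one has dimension greater than $1$, and both formulas follow.
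\end{proof}

We keep the notation $f$ and $n$. Note that $n\le3$ if and only if $F$ has a splitting with at least three summands.

\begin{proposition}\label{pp:three}
If $F$ has a splitting with at least three summands, then $\Aut(X)$ embeds in $G_{X_1}$ or $G_{X_2}$.
\end{proposition}

\begin{proof}
If $n=0$, then $\Aut(X)=G_{X_1}$. If $n=3$, then $\Aut(X)\cong\Aut(f)\times S_3$, because $\mu_3\wr S_2=\mu_3\times S_3$. The indecomposable form $f$ is not equivalent to the Fermat form, so $|\Aut(f)|$ is $54$ or $108$ by fact (a). In the first case we may take $f=f_t$, and then $\Aut(f)=\langle a,b,c^2\rangle\subset K$. In the second case $f$ defines the harmonic cubic. So does $f_{t_0}$, since $108$ divides $|\Aut(f_{t_0})|$. Thus $\Aut(f)\cong K$.
\end{proof}

For $n\geq4$ we pass to a linear group by means of the determinant, as is done in \cite[Section 4]{WY20} and \cite{GLM23}. If $n=4$, we let $\Aut(f)$ act on $V$ by fixing the last coordinate.

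\begin{proposition}\label{pp:lift}
Let $n\ge4$. Then $\Aut(f)=\mu_3\times G$, where $G$ has no element of order $9$, and every element of order $3$ in $G$ acts on $V$ with eigenvalues
\begin{equation}\label{eq:order3}
(1,\omega,\omega^2,1,1)\quad\text{or}\quad(1,\omega,\omega^2,\omega,\omega^2).
\end{equation}
Moreover, $\Aut(X)\cong G$ if $n=5$, and $\Aut(X)\cong C_3\times G$ if $n=4$.
\end{proposition}

\begin{proof}
If $\lambda\ne\nu$ lie in $\mu_3$, then $\lambda^2\nu\neq1$ and $\lambda\nu^2\ne1$. So no element of order $3$ in $\Aut(f)$ has exactly two different eigenvalues on $\C^n$, for its eigenspaces would split $f$.

Suppose that $g\in\Aut(f)$ has order $9$. The primitive ninth roots of unity fall into cycles $\lambda,\lambda^{-2},\lambda^4$. Since $n<6$, the eigenvalues of $g$ on $\C^n$ consist, by \eqref{eq:m}, of one such cycle and $n-3>0$ elements of $\mu_3$. Then $g^3$ has exactly the two eigenvalues $\lambda^3$ and $1$, which we have just excluded.

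It follows that $\det(\Aut(f))\subset\mu_3\times\mu_k$ for some $k$ prime to $3$. As $3\nmid n$, the scalars $\mu_3$ map isomorphically onto the first factor. Hence $G=\{g\in\Aut(f)\mid\det g\in\mu_k\}$ is a direct complement to them. An element of order $3$ in $G$ is not scalar on $\C^n$, so $1,\omega,\omega^2$ are all among its eigenvalues. Its determinant is $1$, which gives \eqref{eq:order3}. The last assertion follows from Lemma \ref{lem:split}.
\end{proof}

\section{Sylow subgroups}\label{s:sylow}

\emph{Notation: in Sections \ref{s:sylow} and \ref{s:structure} we assume that $n\ge4$. The group $G\subset\GL(V)$ is that of Proposition \ref{pp:lift}, and $G_0=G\cap\SL(V)$.}

\begin{proposition}\label{pp:2}
Let $P\subset G$ be a $2$-group. Then $P_0=P\cap G_0$ embeds in $C_2^2$, and $P$ embeds in $C_{16}$, $C_4\times C_2$ or $D_8$.
\end{proposition}

\begin{proof}
By \eqref{eq:m}, an involution has $m(-1)\le2$. Therefore $P$ contains no $C_2^3$: three of its weights would form a basis of its character group, and some element would take the value $-1$ on all three.

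For an element of order $4$, the inequalities $m(\pm i)\le m(-1)\le m(1)$ leave, up to inversion, only
\begin{equation}\label{eq:order4}
(i,-1,1,1,1),\qquad(i,-1,-1,1,1),\qquad(i,-i,-1,1,1).
\end{equation}
None of these has determinant $1$. So $P_0$ is elementary abelian, and $|P_0|\le4$. The quotient $P/P_0\cong\det(P)$ is cyclic, so we can write $P=P_0\langle g\rangle$.

Suppose first that $g^4=1$. If $|P|=16$, then $P_0\cong C_2^2$ and $g^2\notin P_0$. Since $\Aut(C_2^2)\cong S_3$, the element $g^2$ centralizes $P_0$, and we obtain a subgroup $C_2^3$. Thus $|P|\le8$. Also $P\not\cong Q_8$, since $Q_8$ has only one involution and the quotient by it is not cyclic. All the remaining $2$-groups of order at most $8$ embed in one of the three groups listed.

Suppose now that $P$ has an element $h$ of order $8$. By \eqref{eq:m}, $h\sim(\zeta,\zeta^{-2},-1,1,\nu)$ with $\zeta$ a primitive eighth root of unity. We claim that for any such element
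\begin{equation}\label{eq:order8}
\nu\in\{1,\zeta^2\}.
\end{equation}
Indeed, $\nu^{-2}$ is an eigenvalue of order dividing $4$, and it differs from $\nu$ unless $\nu=1$. So $\nu^{-2}\in\{\zeta^{-2},-1,1\}$, that is, $\nu\in\{\pm\zeta,\pm\zeta^2,\pm1\}$. The values $\pm\zeta$ contradict \eqref{eq:order4} for $h^2$, and the values $-\zeta^2=\zeta^{-2}$ and $-1$ contradict $m(\nu)\le m(\nu^{-2})$. This proves the claim.

If $P_0\neq1$, then this normal subgroup contains an involution $z$ central in $P$. By Lemma \ref{lem:weights}, the weights of $\langle h,z\rangle$, with multiplicity, are $\chi,\chi^{-2},\chi^4,1,\psi$, where $\chi(h)=\zeta$ and $\psi(h)=\nu$. The middle three are trivial on $z$, and $\det z=1$, so $\chi(z)=\psi(z)=-1$. Then $hz\sim(-\zeta,\zeta^{-2},-1,1,-\nu)$, and \eqref{eq:order8} puts both $\nu$ and $-\nu$ in $\{1,\zeta^2\}$, which is absurd. Hence $P_0=1$ and $P$ is cyclic. Finally, an element of order $2^k$ has at least $k+1$ different eigenvalues by \eqref{eq:m}, so $|P|\le16$.
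\end{proof}

For the prime $3$ we use a trace argument which goes back to Blichfeldt (\cite{Bl04}).

\begin{proposition}\label{pp:3}
Every $3$-subgroup $P$ of $G$ lies in $G_0$ and embeds in $C_3^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{pp:lift}, every $g\neq1$ in $P$ has order $3$, determinant $1$, and trace $2$ or $-1$. Each sum $\sum_{g\in P}(\tr g)^k=|P|\dim(V^{\otimes k})^P$ is divisible by $|P|$. Hence so is
\[
\sum_{g\in P}(\tr g-2)(\tr g+1)=(5-2)(5+1)=18.\qedhere
\]
\end{proof}

In the next proof, the primes are determined as in \cite{GL11}.

\begin{proposition}\label{pp:p}
Let $g\in G$ have prime order $p\ge5$. Then $p\in\{5,11\}$, $g\in G_0$, and the centralizer of $g$ in $G$ is $\langle g\rangle$. In particular, $p^2\nmid|G|$.
\end{proposition}

\begin{proof}
An eigenvalue $\lambda\ne1$ of $g$ lies on a cycle of $\lambda\mapsto\lambda^{-2}$, whose length $k$ is at most $5$ by \eqref{eq:m}. So $p$ divides $(-2)^k-1\in\{-3,3,-9,15,-33\}$. Thus $(p,k)$ is $(5,4)$ or $(11,5)$, and accordingly
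\begin{equation}\label{eq:orderp}
g\sim(\lambda,\lambda^{-2},\lambda^4,\lambda^{-8},1)\quad\text{or}\quad
g\sim(\lambda,\lambda^{-2},\lambda^4,\lambda^{-8},\lambda^{16}).
\end{equation}
In both cases $\det g=1$ and the five eigenvalues are different.

Let $h\in G$ commute with $g$. The weights of $\langle g,h\rangle$ are distinguished by their values at $g$. By Lemma \ref{lem:weights}, they therefore consist of a cycle $\chi,\chi^{-2},\dots$ of length $k$ with $\chi(g)=\lambda$ and, if $p=5$, of one more weight $\psi=\psi^{-2}$. From $\chi^{(-2)^k}=\chi$ we get $\chi^{3p}=1$. After multiplying $h$ by a power of $g$, we may thus assume that $\chi(h)\in\mu_3$. Then $h^3=1$ and $h$ has at least four equal eigenvalues, so $h=1$ by \eqref{eq:order3}. For the last assertion, take $g$ central in a Sylow $p$-subgroup.
\end{proof}

Together, the three propositions give the following.

\begin{corollary}\label{cor:order}
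The order of $G_0$ divides $1980=2^2\cdot3^2\cdot5\cdot11$, and $G/G_0$ is a $2$-group. \qed
\end{corollary}

\section{The structure of $G$}\label{s:structure}

We begin by recovering the results of Roulleau (\cite{Ro09}) and Adler (\cite{Ad78}).

\begin{proposition}\label{pp:11}
If $11$ divides $|G|$, then $X\cong X_5$ and $\Aut(X)\cong\PSL(2,11)$.
\end{proposition}

\begin{proof}
Diagonalize an element $g$ of order $11$ as in \eqref{eq:orderp}. It does not have the eigenvalue $1$, so $n=5$ and $\Aut(X)\cong G$. The exponents $1,-2,4,-8,16$ are the non-zero squares modulo $11$. Since $-1$ is not a square, no product of two variables is $g$-invariant. As $\det g=1$, neither is any product of three different variables. Hence $F=\sum a_jx_j^2x_{j+1}$, with indices modulo $5$. By smoothness all $a_j$ are non-zero, and rescaling the variables gives $F=F_5$.

By fact (b), $G$ contains a subgroup $L\cong\PSL(2,11)$, and $L\subset G_0$ because $L$ is perfect. So $|G_0|$ is $660$ or $1980$. Take $g$ in $L$, and let $N$ be the normalizer of $\langle g\rangle$ in $G$. If $g^s$ is conjugate to $g$, then $s$ is a square modulo $11$ by \eqref{eq:orderp}. Hence $|N|\le55$ by Proposition \ref{pp:p}. The normalizer of $\langle g\rangle$ in $L$ already has order $55$, so it equals $N$. All Sylow $11$-subgroups of $G$ lie in $G_0$, so their number is $[G:N]=[G_0:N]\in\{12,36\}$. This number is $1$ modulo $11$. Therefore $|G|=12\cdot55$ and $G=L$.
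\end{proof}

The next step replaces $F$ by another form, and so spares us from identifying the groups concerned. (A replacement of one invariant form by another also occurs in Zhu's work on quartic threefolds, \cite{Zh26}.)

\begin{proposition}\label{pp:normal3}
If $G$ has a normal $3$-subgroup $A\ne1$, then $\Aut(X)$ embeds in $G_{X_1}$ or $G_{X_2}$.
\end{proposition}

\begin{proof}
By Proposition \ref{pp:3}, $A$ is abelian of exponent $3$. Let $V=\bigoplus V_\chi$ be its decomposition into weight spaces, and define a cubic form $F'$ on $V$ by
\[
F'\Bigl(\sum v_\chi\Bigr)=\sum F(v_\chi),\qquad v_\chi\in V_\chi .
\]
Each $F|_{V_\chi}$ is smooth by Lemma \ref{lem:weights}, so $F'$ is smooth. The $V_\chi$ split $F'$, and there are at least three of them by \eqref{eq:order3}. Since $G$ is a direct factor of $\Aut(F)$, the group $A$ is normal in $\Aut(F)$. So $\Aut(F)$ permutes the $V_\chi$, and therefore preserves $F'$. Thus $\Aut(X)\subset\Aut(F')/\mu_3$, and we apply Proposition \ref{pp:three} to $F'$.
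\end{proof}

\begin{proposition}\label{pp:rest}
Suppose that $11\nmid|G|$ and that $G$ has no non-trivial normal $3$-subgroup. Then $G$ is a $2$-group or embeds in $S_5$.
\end{proposition}

\begin{proof}
Assume that $G$ is not a $2$-group. By Corollary \ref{cor:order}, neither is $G_0$, and $|G_0|$ divides $180$. Let $N$ be a minimal normal subgroup of $G$ contained in $G_0$. It is a direct power of a simple group, so by fact (c) it is $A_5$, $C_5$, $C_2$ or $C_2^2$.

If $N\cong A_5$ or $C_5$, then $N$ contains its own centralizer in $G$, by Proposition \ref{pp:p}. In the first case $G$ embeds in $\Aut(A_5)\cong S_5$. In the second, $G/N$ embeds in $\Aut(C_5)\cong C_4$ and a Sylow $2$-subgroup is a complement to $N$. So $G$ embeds in the affine group $C_5\rtimes C_4\subset S_5$.

Let $N\cong C_2$ or $C_2^2$. An element of order $5$ would centralize $N$, contrary to Proposition \ref{pp:p}. So $|G_0|$ divides $36$ and is divisible by $3$. Let $Z$ be the centralizer of $N$ in $G_0$, and let $T$ be a Sylow $3$-subgroup of $Z$. The subgroup $N\times T$ has index at most $2$ in $Z$, so $T$ consists of all elements of odd order in $Z$. Hence $T$ is normal in $G$, and $T=1$. Thus a Sylow $3$-subgroup of $G_0$ acts faithfully on $N$. This forces $N\cong C_2^2$ and $G_0\cong C_2^2\rtimes C_3\cong A_4$.

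The centralizer of $G_0$ in $G$ meets $G_0$ trivially, so it embeds in the $2$-group $G/G_0$. It is trivial, because $G$ contains no $C_2^3$ by Proposition \ref{pp:2}. Therefore $G$ embeds in $\Aut(A_4)\cong S_4$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We have to embed $\Aut(X)$ in one of $G_{X_1},\dots,G_{X_6}$. By Proposition \ref{pp:three} we may assume that $n\ge4$, so that $G$ is defined. By Propositions \ref{pp:11}, \ref{pp:normal3} and \ref{pp:rest}, we may also assume that $G$ is a $2$-group or embeds in $S_5$.

If $G\cong C_{16}$, then \eqref{eq:m}, applied to $f$, shows that a generator has five different eigenvalues on $\C^n$. So $n=5$ and $\Aut(X)\cong G\cong G_{X_4}$.

Otherwise $G$ embeds in $C_8$, $C_4\times C_2$ or $S_5$, by Proposition \ref{pp:2} and the inclusion $D_8\subset S_5$. By Proposition \ref{pp:lift}, $\Aut(X)$ embeds in $C_3\times G$, and hence in one of
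\[
C_3\times C_8\cong G_{X_3},\qquad
C_3\times C_4\times C_2\cong\langle\mu_3,c\rangle\times C_2\subset G_{X_2},\qquad
C_3\times S_5=G_{X_6}.
\]
Theorem \ref{thm:main} is proved. \qed

\begin{remark}
None of the six groups embeds in another. Their orders are $9720$, $648$, $24$, $16$, $660$, $360$, and their Sylow $2$-subgroups are $D_8$, $C_4\times C_2$, $C_8$, $C_{16}$, $C_2^2$, $D_8$. This leaves only an embedding of $G_{X_6}$ in $G_{X_1}$ to exclude. But $G_{X_1}$ has no element of order $15$, since a $5$-cycle generates its own centralizer in $S_5$ and fixes no non-trivial element of $\mu_3^5/\mu_3$. So all six groups are maximal, and $\Aut(X_j)=G_{X_j}$ for every $j$.
\end{remark}

\end{document}
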